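\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\wel}{{\rm Wel}}
\newcommand{\rev}{{\rm Rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\mathrm d}}
\let\oldparagraph\paragraph
\renewcommand{\paragraph}[1]{\oldparagraph{#1.}}

\begin{document}

\title{One Sample Makes Auctions Fully Robust to Aftermarkets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidders who expect to resell their winnings may bid in ways that destroy welfare. Babaioff, Immorlica, Li and Lucier showed that, for identical items and any aftermarket, the discriminatory auction retains a $1-1/e$ fraction of the optimal welfare, and suitable posted or reserve prices retain one half. We determine the best possible guarantees for independent valuations. A seller who holds one sample from each bidder's distribution can run an auction in which the highest bids win, no bidder is ever paid, and every equilibrium is fully efficient under every aftermarket. Without a sample, no finite auction guarantees more than $1-1/e+o(1)$ as the number of bidders grows. If the distributions are known and satisfy an ordering condition, which always holds for a single item and for flat demands, full efficiency is also attained while charging only the winners and never more than their bids. For items that are complements, we show that no finite auction attains it without subsidies. Finally, we prove the conjecture of Babaioff et al.\ that aftermarkets cause no loss in symmetric first-price auctions, and we do so for any number of bidders.
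\end{abstract}

\section{Introduction}

The allocation chosen by an auctioneer is often only the starting point for further trade. Emission allowances, for instance, are auctioned by governments and then resold in markets that the auction designer does not control. Voluntary trade cannot make a given allocation worse. But the prospect of trade attracts speculators and changes the bids, so the final allocation can be worse than if resale were impossible.

\citet{BILL} asked which auctions have welfare guarantees that survive every aftermarket. They showed that the uniform-price auction can lose a factor of $\Omega(\log m)$ when $m$ items are sold, and they gave two remedies. Guarantees proved by smoothness survive, so the discriminatory auction obtains a $1-1/e$ fraction of the optimal welfare with no knowledge of the prior. A seller who knows the expected optimal welfare can instead set a balanced posted price or reserve, and obtains one half. We ask how much of the remaining loss is necessary.

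\paragraph{The Model}
We use their model. Identical items are sold to agents with independent valuations and non-increasing marginal values. After the auction, the agents receive arbitrary signals and take part in an arbitrary voluntary trade mechanism that runs no deficit. We require the auction to be \emph{subsidy-free}: no agent is ever paid, and an agent who stays out pays nothing. All of the usual auction formats have this property.

\paragraph{Without Data, $1-1/e$ Is Optimal}
We first show that the guarantee of the discriminatory auction cannot be improved by changing the auction format, however elaborate the new format is.

\medskip\noindent
\textbf{Theorem} (informal). For every subsidy-free auction with finitely many actions and $n$ agents, there are independent valuations and an aftermarket for which some perfect Bayesian equilibrium obtains at most a $1-1/e+O(\log^2 n/n)$ fraction of the optimal welfare.

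\paragraph{One Sample Gives Full Efficiency}
Our main result is that very little data removes the loss entirely.

\medskip\noindent
\textbf{Theorem} (informal). There is a subsidy-free auction that uses one sample from each agent's distribution, in which the highest marginal bids win, such that every Bayes-Nash equilibrium obtains the optimal welfare under every aftermarket. Truthful bidding is always part of an equilibrium.

\medskip
The allocation rule is the one used by uniform-price and discriminatory auctions, and only the payments differ. We design them so that, at every bid profile, the revenue and the utilities that the agents could secure by bidding truthfully add up to exactly the expected optimal welfare. That guarantees of this kind force efficiency is an idea of \citet{Safronov} and \citet{CLRT}. Their mechanisms use the prior and make payments to the agents. Our task is to obtain such guarantees from an auction that only collects money.

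This is not possible for all valuations. We give a market with six single-minded agents in which every finite subsidy-free auction has an inefficient equilibrium under some aftermarket, even if the auction is tailored to the prior.

\paragraph{Charging Only the Winners}
The one-sample auction may charge losing bidders. With a known prior this can often be avoided, by a different construction based on a descending price clock.

\medskip\noindent
\textbf{Theorem} (informal). Suppose that each agent's successive marginal values decrease in the reversed hazard rate order. Then full efficiency under every aftermarket is attained by a subsidy-free auction in which no agent pays more than her bid for the items she wins.

\medskip
The condition holds for all priors when there is one item. It also holds whenever each agent has a private per-item value and a private capacity.

\paragraph{Symmetric Bidders}
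\citet{BILL} proved that first-price and all-pay auctions with two i.i.d.\ bidders remain efficient under a class of aftermarkets, provided that bids are monotone in values. They conjectured that monotonicity is not needed. Appendix~\ref{apx:symmetric} proves the conjecture for all aftermarkets and, for the first-price auction, for any number of bidders.

\paragraph{What Remains Open}
Our efficiency results need independent valuations, whereas the $1-1/e$ guarantee of \citet{BILL} allows correlation. We do not know whether the ordering condition can be dropped when only winners pay. We also do not know whether full efficiency without subsidies extends to heterogeneous items with submodular valuations.

\subsection{Additional Related Work}

\paragraph{Guaranteed Utilities}
\citet{Safronov} modified the expected externality mechanism of \citet{AGV} so that a truthful agent obtains her ex ante efficient payoff whatever the others report, and deduced that all equilibria are efficient. \citet{CLRT} obtain such guarantees in dynamic settings by processing the reports one at a time. \citet{Csoka} surveys this work and also discusses a Groves variant under additional conditions. Lemma~\ref{lem:exact} below adapts their reasoning to aftermarkets, and the telescoping sum in Section~\ref{sec:sample} follows their sequential accounting. Our additions are the nonnegative payments, the use of one sample, and the payment rule of Section~\ref{sec:winners}. In a related spirit, \citet{CheKim} protect a designer against colluding agents who can reallocate goods.

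\paragraph{Price of Anarchy}
The $1-1/e$ bound for first-price and discriminatory auctions comes from smoothness \citep{ST,dKMST}. For the first-price auction in isolation, it is tight with correlated values \citep[see][]{RST}, and the tight bound with independent values is $1-1/e^2$ \citep{JinLu}. These results concern particular formats, while our impossibility results range over all finite subsidy-free auctions. The use of a single sample in place of a prior goes back to \citet{DRY}.

\paragraph{Auctions with Resale}
\citet{HK} analyze first-price auctions with resale between two bidders, and \citet{GT} show that zero-value speculators can cause inefficiency in standard auctions. Without resale, \citet{CH} show that symmetric first-price auctions have only the efficient equilibrium.

\section{Preliminaries}

\subsection{The Basic Setting}

\paragraph{The Allocation Problem}
There are $m$ identical items and $n$ risk-neutral agents with quasilinear utilities. Agent $i$ values $k$ items at $v_i(k)=\sum_{j\le k}v_{ij}$, where $v_{i1}\ge\dots\ge v_{im}\ge0$. The profile $v$ is drawn from a product distribution $F=\times_iF_i$ with $\E[v_i(m)]<\infty$. We write $\wel(v)$ for the optimal welfare and $\wel(F)$ for its expectation.

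\paragraph{Auctions}
An auction maps a profile of simultaneous actions to a possibly random allocation and payments. We write $p_i$ for the payment of agent $i$, averaged over the auction's randomness, and $\rev=\sum_ip_i$. The auction is \emph{finite} if its action sets are finite. It is \emph{subsidy-free} if payments are nonnegative and every agent has an action $\bot$ with which she receives nothing and pays nothing.

In a \emph{direct} auction each agent bids a valuation $b_i$. The marginal bids $b_{ij}$ are ranked by value, with ties broken in favor of smaller $i$ and then smaller $j$. The first $m$ positive marginal bids win. Let $x_i^*(b)$ be the number of items won by $i$ and let $w_i(b)=b_i(x_i^*(b))$, so that $\sum_iw_i(b)=\wel(b)$. The zero bid plays the role of $\bot$.

\paragraph{The Combined Market}
An \emph{aftermarket} consists of a signaling protocol and a trade mechanism. Once the auction ends, each agent observes the allocation, her payment, and a signal that may depend arbitrarily on the valuations, actions and auction outcome. The trade mechanism then reallocates the items. Its transfers from the agents have a nonnegative sum. Each agent has an \emph{opt-out} action, which guarantees her at least the value of her auction allocation. We call any aftermarket strategy with this guarantee \emph{safe}.

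Equilibria are Bayes-Nash equilibria (BNE) of this two-stage game, and we assume that expected transfers are finite. If $u_i$ denotes the ex ante utility of agent $i$ under some strategy profile, then the absence of a deficit gives
\begin{equation}\label{eq:account}
\sum_iu_i+\E[\rev]\;\le\;\E[\text{final welfare}]\;\le\;\wel(F).
\end{equation}
An equilibrium is \emph{efficient} if its expected final welfare is $\wel(F)$.

\subsection{The Contract Aftermarket}

Both of our negative results use the same aftermarket. The signal reveals all valuations and actions. Each agent then either declines or names a \emph{contract}, which is a lottery over reallocations of the sold items together with transfers that sum to zero. A contract is carried out if all agents name it, and otherwise nothing changes.

It is a Nash equilibrium of this stage for everyone to decline. It is also one for everyone to name a contract that gives each agent a nonnegative expected gain. So to construct a perfect Bayesian equilibrium (PBE), it suffices to choose such a contract, or no trade, after every history, and to check the incentives in the auction.

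\section{Welfare Loss without Data}

In the next theorem the auction is fixed before the prior is chosen. Let $\ell$ denote the linear valuation $\ell(k)=k/m$.

\begin{theorem}\label{thm:lower}
Fix $m\ge1$, $n\ge3$ and a finite subsidy-free auction. There is a product distribution $F$ on $\{0,\ell\}^n$ such that the auction, followed by the contract aftermarket, has a PBE with expected welfare at most
\[
\Bigl(1-\frac1e+O\Bigl(\frac{\log^2n}{n}\Bigr)\Bigr)\wel(F).
\]
The implied constant is absolute.
\end{theorem}

The proof is in Appendix~\ref{apx:lower}. The idea is that speculators can imitate a market in which about one serious bidder is expected to appear. In that market nobody appears with probability about $1/e$. The only real buyer usually stays out of the auction, because she does equally well by buying from the speculators. Finiteness is used only to obtain a fixed point.

\section{Full Efficiency from One Sample}\label{sec:sample}

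Consider a direct auction, and let $U_i(b)=w_i(b)-p_i(b)$. For a function $f$ of the bid profile, write $\E_if(b)=\E_{v_i\sim F_i}[f(v_i,b_{-i})]$. Thus $\E_iU_i(b)$ is the ex ante utility of bidding truthfully against $b_{-i}$.

\begin{definition}
A direct auction is \emph{exact} for $F$ if, for every bid profile $b$,
\begin{equation}\label{eq:exact}
\rev(b)+\sum_i\E_iU_i(b)=\wel(F).
\end{equation}
Equivalently, $\sum_i\bigl(U_i(b)-\E_iU_i(b)\bigr)=\wel(b)-\wel(F)$.
\end{definition}

\begin{lemma}\label{lem:exact}
If an auction is exact for $F$, then the following hold under every aftermarket.
\begin{enumerate}
\item[(a)] Every BNE is efficient.
\item[(b)] Truthful bidding followed by any safe strategies is a BNE. If the zero bid pays nothing, then this BNE gives every type the same expected utility as the Vickrey auction.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b$ be the random profile of equilibrium bids. Agent $i$ can bid truthfully and opt out. Since $v_i$ is independent of $b_{-i}$, this shows that $u_i\ge\E[\E_iU_i(b)]$. Summing over $i$ and using \eqref{eq:exact}, we see that the left side of \eqref{eq:account} is at least $\wel(F)$.

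(b) Fix any bid $b_i$ and average \eqref{eq:exact} over truthful bids $v_{-i}$. This gives
\begin{equation}\label{eq:K}
\E\Bigl[\rev(b_i,v_{-i})+\sum_{j\ne i}U_j(b_i,v_{-i})\Bigr]=\wel(F)-\E[U_i(v)]=:K_i,
\end{equation}
which does not depend on $b_i$. The other agents play safely, so their utilities and the revenue add up to at least $K_i$ whatever agent $i$ does. Her type $\theta$ therefore gets at most $\E[\wel(\theta,v_{-i})]-K_i$. By \eqref{eq:K} with $b_i=\theta$, this bound equals $\E[U_i(\theta,v_{-i})]$, which truthful bidding and safe play secure. If the zero bid pays nothing, then taking $\theta=0$ gives $K_i=\E[\wel(0,v_{-i})]$. The utility of type $\theta$ is then her expected marginal contribution, as in the Vickrey auction.
\end{proof}

We now define the \emph{one-sample auction}. The seller draws a profile $s\sim F$, independently of $v$, and keeps it secret until the bids are in. She allocates according to $x^*(b)$. To compute the payment of agent $i$, she forms the profiles
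\[
z^{i}=(b_1,\dots,b_{i-1},b_i,s_{i+1},\dots,s_n)
\quad\text{and}\quad
\bar z^{i}=(b_1,\dots,b_{i-1},0,s_{i+1},\dots,s_n),
\]
and charges
\begin{equation}\label{eq:pay}
\sum_{j\ne i}\Bigl(w_j\bigl(s_j,\bar z^{i}_{-j}\bigr)-w_j\bigl(s_j,z^{i}_{-j}\bigr)\Bigr).
\end{equation}
In words, agent $i$ pays for the value that her bid would take away from a sampled copy of each other agent. Each term is computed by sorting marginal bids.

\begin{theorem}\label{thm:main}
The one-sample auction is subsidy-free, and it is exact for every product distribution $F$ from which the sample is drawn. Hence, under every aftermarket, every BNE is efficient, and truthful bidding followed by opting out is a BNE that raises the expected Vickrey revenue.
\end{theorem}

\begin{proof}
Deleting the bids of agent $i$ can only move the marginal bids of agent $j$ up in the ranking. So each term in \eqref{eq:pay} is nonnegative, and each term vanishes when $b_i=0$.

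For exactness, define
\[
G(b)=\sum_j\E_jw_j(b)
\quad\text{and}\quad
G_i(b_1,\dots,b_i)=\E\bigl[G(b_1,\dots,b_i,v_{i+1},\dots,v_n)\bigr].
\]
Then $G_0=\wel(F)$ and $G_n=G$. Each profile in \eqref{eq:pay} uses each sample at most once, and the term $\E_iw_i$ of $G$ does not depend on $b_i$. Averaging \eqref{eq:pay} over $s$ therefore gives
\[
p_i(b)=G_i(b_1,\dots,b_{i-1},0)-G_i(b_1,\dots,b_i).
\]
It follows that $p_i-\E_ip_i=G_{i-1}-G_i$. Summing over $i$, we obtain
\[
\rev(b)-\sum_i\E_ip_i(b)=\wel(F)-\sum_i\E_iw_i(b),
\]
which is \eqref{eq:exact}. The remaining claims follow from Lemma~\ref{lem:exact}.
\end{proof}

The proof is unchanged if bids are restricted to a set that contains the zero bid and the possible valuations. With bids in $\{0,\ell\}$ the auction is finite, so Theorems~\ref{thm:lower} and~\ref{thm:main} separate zero samples from one sample within the same class of auctions.

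\paragraph{Estimation Errors}
Suppose that the sample comes from a different product distribution $F'$, and that $v_i\sim F_i$ and $v_i'\sim F_i'$ can be coupled so that $\E[\max_k|v_i(k)-v_i'(k)|]\le\epsilon_i$. By bidding $v_i'$, agent $i$ secures her guarantee for $F'$ up to an error of $\epsilon_i$. Moreover, $\wel(F')\ge\wel(F)-\sum_i\epsilon_i$. The proof of Lemma~\ref{lem:exact}(a) then shows that every BNE has expected welfare at least $\wel(F)-2\sum_i\epsilon_i$.

\subsection{Extension: Combinatorial Valuations}

Now let the items be heterogeneous and the valuations be arbitrary monotone set functions that vanish on the empty set. Fix any efficient allocation rule $x^*$. Lemma~\ref{lem:exact} applies without change. If negative payments are allowed, exactness is easy to achieve by charging $w_i(b)-\bigl(\wel(z^i)-\wel(\bar z^i)\bigr)$. Indeed, we then have
\[
U_i-\E_iU_i=\E_s[\wel(z^i)]-\E_s[\wel(z^{i-1})],\qquad z^0=s,
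\]
and the sum over $i$ telescopes. This is a variant of the mechanisms of \citet{Safronov} and \citet{CLRT}. The next theorem shows that the negative payments cannot be avoided, even by indirect auctions.

\begin{theorem}\label{thm:complements}
There is a finitely supported product distribution over single-minded valuations, for six agents and eight items, such that every finite subsidy-free auction followed by the contract aftermarket has an inefficient PBE.
\end{theorem}

The proof is in Appendix~\ref{apx:complements}.

\section{Full Efficiency When Only Winners Pay}\label{sec:winners}

We return to identical items. Let $F_{ij}(t)=\Pr[v_{ij}\le t]$.

\begin{definition}
The distribution $F$ is \emph{ordered} if, for all $i$, all $j<m$ and all $0\le t\le z$,
\[
F_{ij}(t)\,F_{i,j+1}(z)\le F_{i,j+1}(t)\,F_{ij}(z).
\]
\end{definition}

This says that $v_{ij}$ dominates $v_{i,j+1}$ in the reversed hazard rate order. It places no restriction on how different agents compare, and it is vacuous when $m=1$.

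It also holds for \emph{flat demands}, where $v_{ij}=\theta_i\one[j\le k_i]$ and the pair $(\theta_i,k_i)$ has any joint distribution. In that case $F_{ij}(z)-F_{ij}(t)=\Pr[t<\theta_i\le z,\ k_i\ge j]$ is non-increasing in $j$, while $F_{ij}(t)$ is non-decreasing in $j$, and together these imply the condition.

\begin{theorem}\label{thm:winners}
For every ordered $F$, there is a direct auction that is exact for $F$ and satisfies
\[
0\le p_i(b)\le b_i(x_i^*(b))\qquad\text{for all $i$ and $b$.}
\]
Hence every BNE is efficient under every aftermarket, and truthful bidding followed by opting out is a BNE in which no agent ever has negative utility.
\end{theorem}

\begin{proof}
For $t\ge0$, let $d_i^t(b)=|\{j:b_{ij}>t\}|$ and $f^t(b)=\min\{m,\sum_id_i^t(b)\}$. Then
\[
\wel(b)=\int_0^\infty f^t(b)\dd t
\quad\text{and}\quad
w_i(b)=\int_0^\infty\min\{x_i^*(b),d_i^t(b)\}\dd t.
\]
For each $t$ we construct functions $U_i^t$ such that
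\begin{equation}\label{eq:layer}
0\le U_i^t\le\min\{x_i^*,d_i^t\}
\quad\text{and}\quad
\sum_i\bigl(U_i^t-\E_iU_i^t\bigr)=f^t-\E[f^t(v)].
\end{equation}
The payments $p_i=w_i-\int_0^\infty U_i^t\dd t$ then lie in $[0,w_i]$ and are exact, and Lemma~\ref{lem:exact} completes the proof. Fix $t$ from now on.

\emph{Random thresholds.} Let $R_{ij}\in[t,\infty]$ be a random variable with
\[
\Pr[R_{ij}>z]=\frac{F_{ij}(t)}{F_{ij}(z)}\qquad\text{for } t\le z<\infty,
\]
where $R_{ij}=t$ if $F_{ij}(t)=0$. Since $F$ is ordered, this probability is non-decreasing in $j$. We generate all thresholds of agent $i$ as quantiles of a single uniform variable, independently across agents. Then $R_{i1}\le\dots\le R_{im}$. Also $\Pr[R_{ij}<\infty]=\Pr[v_{ij}>t]$, so the number of finite thresholds of agent $i$ has the distribution of $d_i^t(v)$.

Given a bid profile $b$, define
\[
R'_{ij}=\begin{cases}\min\{R_{ij},b_{ij}\}&\text{if } b_{ij}>t,\\ \infty&\text{otherwise.}\end{cases}
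\]
If $b_i\sim F_i$ independently of the thresholds, then $R'_{ij}$ has the same distribution as $R_{ij}$. This is immediate when $F_{ij}(t)=0$, and otherwise
\[
\Pr[R'_{ij}>z]=F_{ij}(t)+\bigl(1-F_{ij}(z)\bigr)\frac{F_{ij}(t)}{F_{ij}(z)}=\frac{F_{ij}(t)}{F_{ij}(z)}.
\]
(One can view $R_{ij}$ as a running minimum in a resampling table like that of \citealp{MT}.)

\emph{The clock.} A clock passes through the positions $(z,i)$ with $t\le z<\infty$, in decreasing order of $z$ and, for equal $z$, in increasing order of $i$. At any moment, call the unit $(i,j)$ \emph{on} if at least one of the following holds:
\begin{itemize}
\item $R_{ij}<\infty$ and the position $(R_{ij},i)$ has not yet been passed;
\item $b_{ij}>t$ and the position $(b_{ij},i)$ has been passed.
\end{itemize}
Each condition holds for an initial segment of the indices $j$. So the units of agent $i$ that are on always form an initial segment. Initially the units that are on are those with $R_{ij}<\infty$, and at the end they are those with $b_{ij}>t$.

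When the clock passes $(z,i)$, only the units of agent $i$ can change. The indicator that $(i,j)$ is on changes by $\one[R'_{ij}=z]-\one[R_{ij}=z]$, as one checks in the three cases $b_{ij}\le t$, $t<b_{ij}<R_{ij}$, and $b_{ij}>t$ with $b_{ij}\ge R_{ij}$.

Let $Y_i(z)$ be the number of units of other agents that are on at position $(z,i)$, and put
\[
\omega_{ij}(z)=\one[j+Y_i(z)\le m],\qquad \omega_{ij}(\infty)=0.
\]
The function $\omega_{ij}$ depends only on the bids and thresholds of agents other than $i$. We follow the quantity $\min\{m,\text{number of units on}\}$ as the clock runs, using the identity $\min\{m,Y+y\}=\min\{m,Y\}+\sum_{j\le y}\one[j+Y\le m]$. This gives
\begin{equation}\label{eq:sweep}
f^t(b)-\min\bigl\{m,\ |\{(i,j):R_{ij}<\infty\}|\bigr\}
=\sum_{i,j}\bigl(\omega_{ij}(R'_{ij})-\omega_{ij}(R_{ij})\bigr).
\end{equation}

\emph{The utilities.} Define $U_i^t(b)=\E_R\bigl[\sum_j\omega_{ij}(R'_{ij})\bigr]$. Averaging over $b_i\sim F_i$ turns the distribution of $R'_{ij}$ into that of $R_{ij}$ and does not affect $\omega_{ij}$. Hence $\E_iU_i^t(b)=\E_R\bigl[\sum_j\omega_{ij}(R_{ij})\bigr]$. The expectation of \eqref{eq:sweep} over the thresholds is therefore the equality in \eqref{eq:layer}.

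For the inequality, suppose that $\omega_{ij}(R'_{ij})=1$. Then $b_{ij}>t$ and $R'_{ij}\le b_{ij}$. Any marginal bid $b_{kl}$ of another agent that is ranked above $b_{ij}$ exceeds $t$, and its position $(b_{kl},k)$ is passed before $(R'_{ij},i)$. It is thus counted in $Y_i(R'_{ij})$. So $b_{ij}$ has rank at most $j+Y_i(R'_{ij})\le m$, and it wins. This shows that $j\le\min\{x_i^*(b),d_i^t(b)\}$, which proves \eqref{eq:layer}.
\end{proof}

\begin{example}
Take one item and two agents with values uniform on $[0,1]$. For bids in $[0,1]$, the construction charges the winner $(b_1+b_2)/3$. A truthful agent who faces the bid $a$ expects
\[
\int_a^1\Bigl(v-\frac{v+a}{3}\Bigr)\dd v=\frac{1-a}{3}.
\]
So the left side of \eqref{eq:exact} is $\frac{b_1+b_2}{3}+\frac{1-b_1}{3}+\frac{1-b_2}{3}=\frac23=\wel(F)$.
\end{example}

\appendix

\section{Missing Proof for Auctions without Data}\label{apx:lower}

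\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Throughout, $x_j\in[0,1]$ denotes the fraction of the items that agent $j$ wins. Let $\bar q=(\ln n)/n$.

\emph{An auxiliary game.} Given $q\in[1/n,\bar q]$ and mixed actions $\sigma_1,\dots,\sigma_n$, let $\mu_j$ play $\sigma_j$ with probability $q$ and $\bot$ otherwise. Let $X_j(a)$ and $P_j(a)$ be the expected share and payment of agent $j$ when she plays $a$ against $\mu_{-j}$. Define
\[
h_j(a)=1-\frac{q}{\max\{q,X_j(a)\}},\qquad
\lambda_j=\E_{a\sim\mu_j}[h_j(a)],\qquad
\lambda=\sum_j\lambda_j.
\]
These quantities are continuous in $(\sigma,q)$. Since $h_j(\bot)=0$, we have $0\le\lambda_j\le q$.

By Kakutani's theorem, there is a pair $(\sigma,q)$ such that each $\sigma_j$ is supported on maximizers of $X_j-P_j$, and $q$ maximizes $q'(1-\lambda)$ over $q'\in[1/n,\bar q]$. If $\lambda>1$, then $q=1/n$ and hence $\lambda\le1$, a contradiction. So $\lambda\le1$, and either $q=\bar q$ or $\lambda=1$. Put $\pi_j=\max_a(X_j(a)-P_j(a))\ge0$.

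\emph{The share sold under $\mu$.} Mark each agent $j$ independently with probability $h_j(a_j)$. The expected share won by marked agents is at most the probability that some agent is marked, which is
\[
1-\prod_j(1-\lambda_j)\le1-e^{-1/(1-\bar q)}.
\]
Since $(1-h_j)X_j\le q$ and $X_j(\bot)=0$, the expected share won by unmarked agents is at most $nq^2$. The expected share sold is therefore at most
\[
\rho=1-e^{-1/(1-\bar q)}+n\bar q^{\,2}=1-\frac1e+O\Bigl(\frac{\log^2n}{n}\Bigr).
\]
In each of the two cases below, we find a prior with $\wel(F)\ge1-1/n$ and a PBE in which the actions have distribution $\mu$. Its welfare is at most $\rho$, which proves the theorem.

\emph{Case 1: $q=\bar q$.} Each agent has valuation $\ell$ with probability $q$, and valuation $0$ otherwise. Agent $j$ plays $\sigma_j$ with valuation $\ell$ and $\bot$ with valuation $0$. Everyone declines to trade. This is a PBE because payments are nonnegative, and $\wel(F)=1-(1-\bar q)^n\ge1-1/n$.

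\emph{Case 2: $\lambda=1$.} Choose $i$ to minimize $\pi_i$. Agent $i$ has valuation $\ell$ and all other agents have valuation $0$, so $\wel(F)=1$. Each agent $j$, including $i$, plays $\mu_j$. Let $\beta=\mu_i(\bot)$, so that $1-q\le\beta\le1-\lambda_i$. Set
\[
\kappa=\frac{\beta\pi_i}{1-\lambda_i}\le\pi_i.
\]
For $j\ne i$ and $a$ in the support of $\sigma_j$, let $y_j(a)=\kappa h_j(a)$, and let $X_j^0(a)$ be the expectation of $x_j\one[a_i=\bot]$ when $j$ plays $a$. On this support $\kappa\le\pi_j=X_j-P_j\le X_j$, and therefore
\[
y_j\le h_jX_j=\max\{0,X_j-q\}\le X_j^0
\quad\text{and}\quad
P_j\le X_j-y_j.
\]
So the ratios $\phi_j=y_j/X_j^0$ and $\psi_j=P_j/(X_j-y_j)$ lie in $[0,1]$, with the convention $0/0=0$.

The contract is as follows. Consider each $j\ne i$ whose action $a_j$ is in the support of $\sigma_j$, and put $\phi=\phi_j(a_j)\one[a_i=\bot]$ and $\psi=\psi_j(a_j)$. Agent $i$ pays $(1-\phi)\psi x_j$ to agent $j$, and receives the items of agent $j$ with probability $\phi+(1-\phi)\psi$. No other trade takes place. Agent $j$ loses nothing of value, and agent $i$ gains $\phi x_j\ge0$ in expectation, so all agents accept.

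An agent $j\ne i$ who plays in the support of $\sigma_j$ expects to receive $\psi_j(X_j-y_j)=P_j$, so her utility is zero. The action $\bot$ also gives her zero, and every other action gives her at most zero.

If agent $i$ plays $a\ne\bot$, she gains nothing from the contract. Her utility is then $X_i(a)-P_i(a)\le\pi_i$, with equality on the support of $\sigma_i$. If she plays $\bot$, her utility is
\[
\frac1\beta\sum_{j\ne i}\E_{\mu_j}[\phi_jX_j^0]=\frac{\kappa}{\beta}\sum_{j\ne i}\lambda_j=\frac{\kappa(1-\lambda_i)}{\beta}=\pi_i.
\]
So every agent is best responding.
\end{proof}

\section{Missing Proof for Complementary Items}\label{apx:complements}

\begin{proof}[Proof of Theorem~\ref{thm:complements}]
Let $t=1/100$ and $L=32/t^4$, and let $\epsilon>0$ be sufficiently small.

\emph{The market.} There are two independent copies of the following \emph{block}, which has items $\alpha_1,\alpha_2,\gamma_1,\gamma_2$ and agents $0,1,2$. Agent $0$ wants $\{\gamma_1,\gamma_2\}$ and has base value $1$. Each agent $i\in\{1,2\}$, whose \emph{partner} is $3-i$, has one of two roles with equal probability:
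\begin{itemize}
\item a \emph{builder} wants $\{\gamma_i,\alpha_{3-i}\}$ and has base value $1$;
\item a \emph{blocker} wants $\{\alpha_i\}$ and has base value $L$.
\end{itemize}
Independently, each agent is \emph{weak} with probability $\epsilon$, in which case her value is $\epsilon$. Otherwise she is \emph{strong} and has her base value. Comparing the feasible allocations gives the following fact.
\begin{quote}
$(*)$ Suppose that at most one agent of a block is weak. If agents $1$ and $2$ are both builders, then every efficient allocation satisfies exactly these two agents of the block. Otherwise it satisfies exactly agent $0$ and the blockers.
\end{quote}

\emph{A first equilibrium.} Fix a finite subsidy-free auction and the following contract. With probability $1/2$ nothing happens. Otherwise, every strong blocker whose item is held by her partner buys it at price $L$. No agent loses from this contract. The resulting finite Bayesian game has an equilibrium $\sigma$, which yields a PBE. If this PBE is inefficient, we are done.

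So suppose that it is efficient. The auction's allocation is final with probability at least $1/2$ after every history, so it is itself efficient almost surely. In particular, no sale occurs on the equilibrium path. Let $P(a)$ be an agent's expected auction payment when she plays $a$ against $\sigma$. We need two bounds.

First, every action $a$ used in $\sigma$ satisfies
\begin{equation}\label{eq:cheap}
P(a)\le\delta:=(1+2L)\epsilon.
\end{equation}
A weak type pays at most $\epsilon$, since she could play $\bot$. A strong type could imitate the weak type that wants the same bundle. By $(*)$, this does not change whether she is satisfied, unless another agent in her block is weak. Imitation thus loses at most $2L\epsilon$ in value and costs at most $\epsilon$, which proves \eqref{eq:cheap}.

Second, consider agent $1$ or $2$ of a block and any action $a$. Let $Z(a)$ be the probability that her partner is a strong blocker and that she receives the partner's item. A strong builder has equilibrium utility at most $1$, and by playing $a$ she would get at least $LZ(a)/2-P(a)$. Hence
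\begin{equation}\label{eq:steal}
P(a)\ge LZ(a)/2-1.
\end{equation}

\emph{A second strategy profile.} Now let each strong builder follow her own strategy in $\sigma$ with probability $t$, and imitate the strong blocker otherwise. All other types follow $\sigma$. Call the type whose strategy an agent follows her \emph{apparent type}. The auction's allocation is efficient for the apparent types. For every agent, the joint distribution of the others' apparent types and actions has density between $t^4$ and $16$ with respect to its distribution under $\sigma$. Since payments are nonnegative, \eqref{eq:cheap} shows that each action in use now costs at most $16\delta$.

Suppose for the moment that there is no trade. For a type $\theta$ and an action $a$ that it uses in the new profile, let $r(\theta,a)\ge0$ be the gain from switching to a best response. We bound it in four cases.
\begin{itemize}
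\item A weak type has $r\le\epsilon+16\delta$.
\item A strong blocker is satisfied unless another agent in her block is weak, so $r\le2L\epsilon+16\delta$.
\item A strong agent $0$ is satisfied unless another agent in her block is weak or both appear to be strong builders, so $r\le2\epsilon+t+16\delta$.
\item The partner of a strong builder appears to be a strong blocker with probability at least $1-\epsilon-t$. By \eqref{eq:steal}, any action $a'$ gives the builder at most
\[
\epsilon+t+16Z(a')-t^4P(a')\le\epsilon+t+t^4.
\]
So $r\le\epsilon+t+t^4+16\delta$.
\end{itemize}
For small $\epsilon$, we conclude that $r\le2t$ in every case.

\emph{Compensation through the aftermarket.} For a block $B$, let $\mathcal E_B$ be the event that its agents are all strong, agents $1$ and $2$ are builders, agent $0$ holds $\gamma_1$ and $\gamma_2$, and agent $i$ holds $\alpha_i$ for $i=1,2$. By $(*)$, this event occurs whenever the agents have these types and both builders imitate blockers. So for each agent $k$ of the other block, and each type and action $(\theta_k,a_k)$ in use,
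\[
\Pr[\mathcal E_B\mid\theta_k,a_k]\ge(1-\epsilon)^3(1-t)^2/4\ge1/5.
\]
Set $\tau_k=r(\theta_k,a_k)/\Pr[\mathcal E_B\mid\theta_k,a_k]\le10t$ for such pairs, and $\tau_k=0$ for all other pairs. Let $\tau\le30t<1$ be the sum of $\tau_k$ over the three agents of the other block.

The new contract has the following clause for each block $B$ in which $\mathcal E_B$ occurs. With probability $\tau$, the two builders receive their bundles. Each builder pays $\tau$, agent $0$ receives $\tau$, and each agent $k$ of the other block receives $\tau_k$. These transfers sum to zero. The clause gives the agents of $B$ zero expected gain and the other agents a nonnegative gain, so all agents accept.

Every action used by a type now gives her exactly her best-response utility in the game without trade, and no other action gives her more. We therefore have a PBE. With positive probability, $\mathcal E_B$ occurs and the builders do not receive their bundles. The block then has welfare $1$ instead of $2$, so the PBE is inefficient.
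\end{proof}

\section{Efficiency with Symmetric Bidders}\label{apx:symmetric}

With symmetric agents, the standard formats need no data at all. The following theorem proves the conjecture in the last appendix of \citet{BILL}. It also removes their assumptions that the distribution is bounded with positive density and that the aftermarket is ex post individually rational. As in Lemma~\ref{lem:exact}, we show that deviation utilities and revenue add up to at least $\wel(F)$. Here the deviations depend on the equilibrium.

\begin{theorem}\label{thm:symmetric}
Suppose that one item is sold to $n\ge2$ agents whose values are i.i.d.\ with finite mean. For the first-price auction with any tie-breaking rule, every BNE is efficient under every aftermarket. The same holds for the all-pay auction when $n=2$.
\end{theorem}

\begin{proof}
Write $v_i=Q(y_i)$, where $Q$ is the common quantile function and $y_i$ is uniform on $[0,1]$. If the distribution has atoms, agent $i$ draws $y_i$ conditionally on her value. Then
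\[
\wel(F)=n\int_0^1y^{n-1}Q(y)\dd y.
\]
Fix a BNE. The bids are independent, and we let $B_j$ be the distribution function of the bid of agent $j$. The expected revenue is finite by \eqref{eq:account}, since $u_i\ge0$. Define the distribution functions
\[
H_i=\Bigl(\prod_{j\ne i}B_j\Bigr)^{1/(n-1)},
\]
and let $H_i^{-1}$ be their quantile functions. For any $\eta>0$, the bid $H_i^{-1}(y)+\eta$ wins with probability at least $y^{n-1}$.

In the first-price auction, let agent $i$ bid $H_i^{-1}(y_i)+\eta$ if this is at most her value, and zero otherwise, and then opt out. Letting $\eta\to0$, we obtain
\[
u_i\ge\int_0^1y^{n-1}\bigl(Q(y)-H_i^{-1}(y)\bigr)\dd y
=\frac{\wel(F)}{n}-\frac1n\int_0^\infty\bigl(1-H_i(z)^n\bigr)\dd z.
\]
The inequality of arithmetic and geometric means gives $\frac1n\sum_iH_i^n\ge\prod_iH_i=\prod_jB_j$. Therefore
\[
\sum_iu_i\ge\wel(F)-\int_0^\infty\Bigl(1-\prod_jB_j(z)\Bigr)\dd z=\wel(F)-\E[\rev],
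\]
and \eqref{eq:account} shows that the equilibrium is efficient.

In the all-pay auction with $n=2$, we have $H_i=B_{3-i}$. Let agent $i$ always bid $H_i^{-1}(y_i)+\eta$ and opt out. She obtains expected value at least $\wel(F)/2$, and her expected payment is her opponent's expected bid plus $\eta$. Summing over the two agents and letting $\eta\to0$, we again obtain $u_1+u_2\ge\wel(F)-\E[\rev]$.
\end{proof}

\end{document}
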